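\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,hyperref}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{example}{Application}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\eps{\epsilon}
\def\En{\mathcal{E}}
\def\GG{\mathcal{G}}
\def\Cost{\mathsf{C}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Structure from Almost Commuting Matrices:\\ Factoring Distributions under Arbitrary Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized Independent Component Analysis asks us to split $\R^n$ into two subspaces on which a distribution has independent marginals, given only samples. Vempala and Xiao solved this problem when one marginal is Gaussian and the other is low-dimensional and distinguishable from a Gaussian. Later work allowed any dimension but kept the Gaussian noise. We remove all three assumptions. If an isotropic distribution with bounded $2m$-th moments has an independent factor of dimension $k$, our algorithm finds a subspace of dimension exactly $k$ over which the first $m$ moments factor up to error $\eps$. For fixed $m$ and moment bound, it uses $n^{m/2+O(1)}/\eps^2$ samples and $n^{m+O(1)}/\eps^4$ time, for every $k$. It needs no spectral gap or condition number. When the factors are identifiable it recovers them, and the sample exponent then agrees, up to an additive constant, with the computational lower bounds known for Gaussian noise. We apply the method to learning $k$-subspace juntas whose irrelevant attributes have an unknown distribution.

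The main tools are a quantitative commutativity property of symmetric tensors, a Gaussian matrix adapted to the cumulants, and an estimator of cumulant quadratic forms with small relative error.
\end{abstract}

\section{Introduction}

In Independent Component Analysis (ICA), the data is an unknown linear image of a vector with independent coordinates. Full independence is a strong requirement, and a more flexible model only asks that two groups of coordinates be independent of each other. Once the data is in isotropic position, the groups span orthogonal subspaces $V$ and $W=V^\perp$. We write $F=F_VF_W$ for such a distribution and call $V$ a \emph{factor}. Vempala and Xiao \cite{VX} posed two problems about this model.

\begin{problem}[Factoring distributions]\label{prob:factor}
The distribution $F$ has an unknown factor of dimension $k$. From samples of $F$, find a $k$-dimensional subspace $U$ such that $F$ is close to $F_UF_{U^\perp}$.
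\end{problem}

\begin{problem}[Learning a $k$-subspace junta]\label{prob:learn}
The samples also carry a label $\ell(x)\in\{0,1\}$ that depends only on the projection of $x$ to the factor $V$. Find a hypothesis of error at most $\eps$.
\end{problem}

Their main theorem solves Problem \ref{prob:factor} when the noise $F_W$ is Gaussian and every direction of $V$ is distinguishable from a Gaussian by its first $m$ moments. The running time is polynomial in $n$ for constant $k$, with an error that grows doubly exponentially in $k$. For other noise they give an $n^{O(k+m)}$ algorithm that needs exact moments and exact local optima.

Gaussian noise is special because its higher cumulants vanish, so whatever an algorithm detects belongs to $V$. General noise can carry more signal than $V$ does. It can also be close to factorizable in many ways, for example when it consists of pieces coupled with strengths $1,\frac12,\frac14,\dots$. No threshold then separates true factors from apparent ones, and splitting off pieces one at a time multiplies the error at every step. In this paper we solve Problem \ref{prob:factor} for arbitrary noise by finding all the pieces in one step.

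\subsection{Related work}

Polynomial-time algorithms for ICA go back to Frieze, Jerrum and Kannan \cite{FJK}. Problem \ref{prob:factor} with Gaussian $F_W$ is now called non-Gaussian component analysis. Tan and Vershynin \cite{TV} gave a spectral algorithm for it. Goyal and Shetty \cite{GS} obtained polynomial time for all $k$ when $F_V$ is subgaussian, and also sketched a cumulant method. For $k=1$, spectral methods use about $n^{m/2}$ samples \cite{DH}. Lower bounds for statistical queries \cite{DKS,DKRS} and for sums of squares \cite{DKPP} indicate that efficient algorithms cannot improve the exponent $m/2$. All of these works assume Gaussian noise.

Without that assumption the problem is known as independent subspace analysis \cite{Cardoso,Theis}, and the decomposition into irreducible factors is essentially unique \cite{GT}. The algorithms closest to ours simultaneously block diagonalize a family of matrices. Maehara and Murota \cite{MM} use the eigenspaces of a random matrix that almost commutes with the family, and we take this idea from them. Cai and Li \cite{CL} prove identification under noise when the decomposition is unique, through a sequence of quartic optimization problems. Chandra et al.\ \cite{CGKMS} give a robust decomposition algorithm whose error depends on a least singular value of an operator attached to the whole instance. In our setting these are nondegeneracy conditions on the noise. He and Kressner \cite{HK} need no gap, but treat only $1\times1$ blocks. For an exactly known form, direct sum decompositions are governed by Harrison's center, which is a commutative algebra \cite{Harrison,HLYZ}. Our Lemma \ref{lem:commute} is a quantitative version of that fact. We know of no earlier polynomial-time algorithm for Problem \ref{prob:factor} with arbitrary noise.

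Subspace juntas are also called multi-index models. For Gaussian inputs, Damian, Lee and Bruna \cite{DLB} found the sample exponent of efficient learning; see also \cite{DIKZ}, and \cite{LM} for spherical inputs. Diakonikolas, Kane and Ma \cite{DKM} handle logconcave inputs and adversarial labels with no independence assumption. Our learning result is incomparable to these, since it needs independence but only a moment bound on the noise.

\subsection{Results}

Let $n\ge2$ and $m\ge3$. As in \cite{VX,GS}, we take $F$ to be isotropic; Section \ref{sec:est} explains the reduction to this case. Our only regularity assumption is
\[
\E\,|u^Tx|^{2m}\le\sigma^{2m}\qquad\text{for all unit vectors }u .
\]
We write $\pi_U$ for the orthogonal projection onto $U$ and $x_U=\pi_Ux$. The operator and Frobenius norms are $\norm{\cdot}$ and $\norm{\cdot}_F$, and $[X,Y]=XY-YX$. Two subspaces are \emph{$\eps$-close} if their projections differ by at most $\eps$ in operator norm. The moment distance of \cite{VX} is $d_j(F,F')=\max_{\norm u=1}|\E_F(u^Tx)^j-\E_{F'}(u^Tx)^j|$.

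Let $K=(K^3,\dots,K^m)$ be the cumulant tensors of $F$. Fixing all but the first two indices of some $K^r$ gives a symmetric matrix, which we call a \emph{slice}. With sums taken over all slices $A$, define for symmetric $X$
\[
\nu(X)^2=\sum_A\norm{[X,A]}_F^2,\qquad G=\sum_AA^2,\qquad g(u)^2=u^TGu=\sum_{r=3}^m\norm{K^r(u,\cdot,\dots,\cdot)}_F^2 .
\]
Put $\nu(U)=\nu(\pi_U)$. We say $V$ is \emph{$\eta$-non-Gaussian} if $g(u)\ge\eta$ for all unit $u\in V$. We say it is \emph{$\eta$-irreducible} if, in addition, $\nu(U)\ge\eta$ for all subspaces $0\ne U\subsetneq V$. The next lemma relates these quantities to moments.

\begin{lemma}[Moment distance]\label{lem:moments}
For every subspace $U$ and $j\le m$, we have $d_j(F,F_UF_{U^\perp})\le(m\sigma)^{O(m)}\nu(U)$. If $F$ is $(m,\eta)$-moment-distinguishable along a unit vector $u$ in the sense of \cite{VX}, then $g(u)\ge\eta/(m\sigma)^{O(m)}$.
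\end{lemma}

Below, $\eps,\eta,\rho,\alpha\in(0,1]$, and $\delta\le1/2$ is the failure probability. An algorithm has \emph{cost $\Cost(\eps)$} if it uses
\[
\Cost(\eps)=(m\sigma)^{O(m)}\,n^{m/2+O(1)}\,\eps^{-2}\log(1/\delta)
\]
samples and $\Cost(\eps)^2$ time. All implied constants are absolute. We count real arithmetic operations, and allow eigendecompositions and Gaussian sampling at polynomial cost.

\begin{theorem}[Factoring, arbitrary noise]\label{thm:factor}
Let $F=F_VF_W$ with $\dim V=k$, where $1\le k<n$. With probability at least $1-\delta$ and at cost $\Cost(\eps)$, Algorithm \textbf{Factor} finds a subspace $U$ of dimension exactly $k$ such that
\[
d_j(F,F_UF_{U^\perp})\le\eps\qquad\text{for all }j\le m .
\]
More generally, if $F$ merely has a $k$-dimensional subspace $V$ with $\nu(V)\le\rho$, then at cost $\Cost(\rho)$ the algorithm finds a $k$-dimensional $U$ with $\nu(U)=O(n^9\rho)$.
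\end{theorem}

Beyond isotropy and the moment bound, nothing is assumed about $F_V$ or $F_W$, so $V$ need not be unique. Under a distinguishability assumption we can also locate $V$.

\begin{theorem}[Recovering the factors]\label{thm:recover}
Each of the following can be done with probability at least $1-\delta$ at cost $\Cost(\eps\eta)$, without knowing the dimensions of the factors.
\begin{enumerate}
\item If $V$ is an $\eta$-non-Gaussian factor and $F_W$ is Gaussian, find a subspace $\eps$-close to $V$.
\item If $V$ is an $\eta$-irreducible factor and $F_W$ is arbitrary, find $O(n\log(1/\delta))$ subspaces, one of which is $\eps$-close to $V$.
\item If $F=F_{V_0}F_{V_1}\cdots F_{V_s}$, where $F_{V_0}$ is Gaussian and $V_1,\dots,V_s$ are $\eta$-irreducible, find $s$ subspaces that are $\eps$-close to $V_1,\dots,V_s$ in some order.
\end{enumerate}
\end{theorem}

Part 1 is the setting of \cite{VX,GS}, and the lower bounds mentioned above already apply to it. A list is unavoidable in part 2, since the noise may contain copies of $F_V$. The additive constant in the sample exponent is at most $23$ in these two theorems, and we have not optimized it. For Gaussian noise and $k=1$, the method of \cite{DH} uses fewer samples.

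We now turn to learning. Let $y=\ell(x)$, and let $R\subseteq V$ be a subspace such that $y$ is almost surely a function of $x_R$. For $1\le r\le m$, let $J^r$ be the joint cumulant tensor of $y$ with $r$ copies of $x$. Define $\Gamma$ and $\psi$ by
\[
u^T\Gamma u=\sum_{r=1}^m\norm{J^r(u,\cdot,\dots,\cdot)}_F^2,\qquad \psi(X)^2=\nu(X)^2+\tr\big((I-X)\Gamma(I-X)\big).
\]
Then $\psi(\pi_U)$ measures the dependence between $(x_U,y)$ and $x_{U^\perp}$. Call $(F_V,\ell)$ \emph{$(m,\eta)$-identifiable} if $\psi(\pi_U)\ge\eta\norm{(I-\pi_U)\pi_R}$ for all subspaces $U\subseteq V$. This condition does not involve the noise.

\begin{theorem}[Learning, arbitrary noise]\label{thm:learn}
Let $F=F_VF_W$ with $\dim V=k$, and let $(F_V,\ell)$ be $(m,\eta)$-identifiable. With probability at least $1-\delta$ and at cost $\Cost(\eta\alpha^3)$, Algorithm \textbf{Learn} finds $U$ with $\dim U\le k$ and $\norm{(I-\pi_U)\pi_R}\le\alpha$.

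Suppose also that $\E|\phi(x_R)-y|\le\eps/10$ for some $L$-Lipschitz $\phi:R\to[0,1]$, where $L\ge1$. Taking $\alpha=\eps/(10L\sqrt k)$, a further $(2kL/\eps)^{O(k)}\log(1/\delta)$ samples give a hypothesis of error at most $\eps$.
\end{theorem}

Section \ref{sec:apps} shows that every pair $(F_V,\ell)$ with exponential tails is identifiable for some $m$. Each fixed subspace junta of this kind is therefore learnable in time polynomial in $n$, under any noise with bounded moments.

\subsection{Techniques}

The projection $P$ onto a factor commutes with every slice. We draw a Gaussian symmetric matrix $H$ whose density penalizes $\nu(H)$, and cut its spectrum at every gap of inverse polynomial size. Each resulting block has small $\nu$. The difficulty is to show that the block dimensions can be combined to give exactly $k$.

For this we use the symmetry of the cumulants in three indices. It forces any two matrices with small $\nu$ to almost commute with each other, except in directions that are nearly Gaussian. Those directions can be split in any way we like, so we set them aside. On the rest, $H$ almost preserves $V$ and $W$. Also, $H$ has an independent Gaussian component along $P$, which moves the eigenvalues in $V$ and leaves those in $W$ fixed. The two sets of eigenvalues are therefore separated, no block mixes them, and a subset sum computation finishes the job. The analysis never compares the factorization with a second best one, so no gap is needed.

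To keep the sample size small, we estimate only the quadratic forms $\nu^2$ and $g^2$. These can be very large for general noise, but relative error suffices.

\section{Structure of approximate factors}

For a matrix $X$, let $X_{(i)}K$ denote the result of applying $X$ to the $i$-th index of each $K^r$. Since the tensors are symmetric,
\begin{equation}\label{eq:tensor}
\nu(X)=\norm{X_{(i)}K-X_{(j)}K}_F\quad(i\ne j,\ i,j\le3),\qquad \norm{Y_{(1)}K}_F^2=\tr(YGY^T)
\end{equation}
for symmetric $X$ and arbitrary $Y$. In particular, $\nu$ is a seminorm that does not depend on the choice of orthonormal basis. Joint cumulants of independent variables vanish. So if $V$ is a factor, then $\pi_V$ commutes with every slice and with $G$, and $\nu(V)=0$.

\begin{lemma}[Basic estimates]\label{lem:basic}
Let $X$ be symmetric and let $Q$ be an orthogonal projection.
\begin{enumerate}
\item If $f$ is $L$-Lipschitz on the spectrum of $X$, then $\nu(f(X))\le L\,\nu(X)$.
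\item $\nu(QXQ)\le\nu(X)+2\norm X\nu(Q)$, and $\nu(I-Q)^2=\nu(Q)^2\le2\tr(QG)$.
\item The reflection $O=2Q-I$ satisfies $|g(Ou)-g(u)|\le2\nu(Q)\norm u$.
\end{enumerate}
\end{lemma}
\begin{proof}
In an eigenbasis of $X$, we have $[f(X),A]_{ij}=(f(\lambda_i)-f(\lambda_j))A_{ij}$, which gives (1). For (2), use $[QXQ,A]=QX[Q,A]+Q[X,A]Q+[Q,A]XQ$ and $\norm{[Q,A]}_F^2=2\norm{(I-Q)AQ}_F^2\le2\norm{AQ}_F^2$. For (3), use $g(u)^2=\sum_A\norm{Au}^2$ and $AOu=OAu+2[A,Q]u$.
\end{proof}

The next lemma is false for a general family of symmetric matrices. It holds here because every $K^r$ has a third index.

\begin{lemma}[Approximate commutativity]\label{lem:commute}
If $X,P$ are symmetric and $Y=[X,P]$, then
\[
\tr(YGY^T)^{1/2}\le2\norm X\nu(P)+2\norm P\nu(X).
\]
\end{lemma}
\begin{proof}
Matrices acting on different indices commute. Consider the chain
\begin{align*}
X_{(1)}P_{(1)}K&\approx X_{(1)}P_{(2)}K=P_{(2)}X_{(1)}K\approx P_{(2)}X_{(3)}K=X_{(3)}P_{(2)}K\\
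&\approx X_{(3)}P_{(1)}K=P_{(1)}X_{(3)}K\approx P_{(1)}X_{(1)}K .
\end{align*}
By \eqref{eq:tensor}, the first and third approximations each have error at most $\norm X\nu(P)$. The second and fourth each have error at most $\norm P\nu(X)$. The two ends of the chain differ by $Y_{(1)}K$.
\end{proof}

It follows that an irreducible factor lies almost inside, or almost orthogonal to, any subspace with small $\nu$.

\begin{lemma}[Support]\label{lem:support}
Let $P$ project onto an $\eta$-irreducible factor $V$, and let $Q$ be a projection with $\nu(Q)\le\eps_0\le\eta/10$. Then $\norm{QP}\le3\eps_0/\eta$ or $\norm{(I-Q)P}\le3\eps_0/\eta$.
\end{lemma}
\begin{proof}
Since $G$ commutes with $P$, we have $G\succeq\eta^2P$. Lemma \ref{lem:commute} then gives $\norm{(I-P)QP}=\norm{[Q,P]P}\le2\eps_0/\eta$. Now $PQP-(PQP)^2=PQ(I-P)QP$, so every eigenvalue $\mu$ of $PQP$ satisfies $\mu(1-\mu)\le4\eps_0^2/\eta^2$. Hence $\mu$ is within $8\eps_0^2/\eta^2\le0.08$ of $0$ or $1$.

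Let $Q'$ be the spectral projection of $PQP$ for the eigenvalues near $1$. Its range lies in $V$. As $P$ commutes with the slices, Lemma \ref{lem:basic}(1) gives $\nu(Q')\le2\nu(PQP)\le2\nu(Q)<\eta$. By irreducibility, $Q'=0$ or $Q'=P$. In the first case $\norm{QP}^2\le8\eps_0^2/\eta^2$, and in the second $\norm{(I-Q)P}^2\le8\eps_0^2/\eta^2$.
\end{proof}

\section{Finding the blocks}\label{sec:blocks}

Fix a resolution $\rho>0$ and set
\[
\beta=10^{-7}n^{-5},\qquad\theta=\rho/\beta,\qquad\tau=\tfrac1{32}n^{-5/2},\qquad\kappa=144n\beta .
\]
Define $\En(X)=\norm X_F^2+\nu(X)^2/\rho^2$ on symmetric matrices, and $\GG=I+G/\theta^2$. In this section we assume that we are given a quadratic form $\hat\En$ and a symmetric matrix $\hat\GG$ with
\begin{equation}\label{eq:good}
\tfrac12\En\le\hat\En\le2\En,\qquad(1-\beta)\GG\preceq\hat\GG\preceq(1+\beta)\GG .
\end{equation}
Section \ref{sec:est} obtains them from samples.

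\begin{algorithm}[ht]
\caption{FindBlocks}
\begin{algorithmic}[1]
\REQUIRE Estimates $\hat\En$, $\hat\GG$.
\STATE Divide $[\frac14,\frac12]$ into $n+1$ equal open intervals. Take the first one that contains no eigenvalue of $\hat\GG^{-1}$.
\STATE $T\leftarrow$ the spectral projection of $\hat\GG^{-1}$ for the eigenvalues to the left of this interval; $N\leftarrow I-T$.
\STATE Draw a symmetric matrix $H$ with density proportional to $e^{-\hat\En(H)/2}$. Abort if $\hat\En(H)>8n^2$.
\STATE Sort the eigenvalues of $THT$ on the range of $T$. Cut the list wherever consecutive eigenvalues differ by at least $\tau$.
\RETURN $N$ and the spectral projections $\Pi_1,\Pi_2,\dots$ of the resulting groups (the \emph{blocks}).
\end{algorithmic}
\end{algorithm}

Only Line 3 is random. The variable $\hat\En(H)$ is $\chi^2$ with at most $n^2$ degrees of freedom, so a run aborts with probability at most $1/8$. If it does not abort, then $\En(H)\le16n^2$, and so
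\begin{equation}\label{eq:H}
\norm H\le4n,\qquad\nu(H)\le4n\rho .
\end{equation}
For a set $\mathcal I$ of blocks, we write $\Pi_{\mathcal I}=\sum_{i\in\mathcal I}\Pi_i$.

We use two standard facts. First, projections $Q,Q'$ of equal rank satisfy $\norm{Q-Q'}=\norm{(I-Q)Q'}$. Second, we use the Davis--Kahan theorem \cite{DK} in the following form. Let $S,S'$ be symmetric, let $S$ have no eigenvalue in an open interval of length $\gamma$, and let $\norm{S-S'}<\gamma/2$. Then the spectral projections of $S$ and $S'$ below the midpoint of the interval differ in norm by at most $2\norm{S-S'}/\gamma$.

\begin{lemma}[Nearly Gaussian directions]\label{lem:T}
\leavevmode
\begin{enumerate}
\item Every unit vector $u$ in the range of $N$ has $g(u)\le2\theta$.
\item $\norm{T-T^\circ}\le\kappa$, where $T^\circ$ is the spectral projection of $G$ above some threshold in $[\theta^2,3\theta^2]$.
\item Every projection $P$ with $\nu(P)\le\rho$ has $\norm{NPT}\le\kappa$.
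\end{enumerate}
\end{lemma}
\begin{proof}
On the range of $N$ we have $\hat\GG\preceq4I$. Hence $u^T\GG u\le5$, which is (1).

Put $S=\hat\GG^{-1}$ and $S^\circ=\GG^{-1}\preceq I$. By \eqref{eq:good}, $\norm{S-S^\circ}\le2\beta$. The interval chosen in Line 1 has length at least $1/(8n)$ and midpoint in $[\frac14,\frac12]$. Davis--Kahan with $S'=S^\circ$ gives (2).

For (3), let $O=2P-I$. For unit $u$, the quantity $(u^T\GG u)^{1/2}=(1+g(u)^2/\theta^2)^{1/2}$ is at least $1$. By Lemma \ref{lem:basic}(3), it changes by at most $2\beta$ when $u$ is replaced by $Ou$. Thus $O\GG O$ and $\GG$ are within a factor $(1+2\beta)^2$ of each other. This gives $\norm{OS^\circ O-S^\circ}\le5\beta$, and so $\norm{OSO-S}\le9\beta$. Davis--Kahan with $S'=OSO$ gives $\norm{OTO-T}\le\kappa$. Finally, $\norm{OTO-T}=2\norm{[P,T]}=2\norm{NPT}$.
\end{proof}

We first show that any union of blocks is an approximate factor.

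\begin{lemma}[Soundness]\label{lem:sound}
Suppose the run does not abort. For every set $\mathcal I$ of blocks and every projection $N'\preceq N$,
\[
\nu(\Pi_{\mathcal I}+N')\le\eps_0:=1400\,n^4\theta=O(n^9\rho).
\]
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:basic}(2) and \ref{lem:T}(1), $\nu(N')\le3\sqrt n\,\theta$. The same bound holds for $\nu(T)=\nu(N)$. Let $H'=THT+5nN$. By \eqref{eq:H} and Lemma \ref{lem:basic}(2),
\[
\nu(H')\le4n\rho+(8n+5n)\cdot3\sqrt n\,\theta\le43n^{3/2}\theta .
\]
Eigenvalues of $H'$ from different blocks are at least $\tau$ apart, and all of them are at distance at least $n$ from the eigenvalue $5n$ of $N$. So $\Pi_{\mathcal I}=f(H')$ for a function $f$ that is $(1/\tau)$-Lipschitz on the spectrum. Lemma \ref{lem:basic}(1) gives $\nu(\Pi_{\mathcal I})\le1376n^4\theta$.
\end{proof}

The main step is the converse. Outside the nearly Gaussian directions, an approximate factor is likely to be a union of blocks.

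\begin{lemma}[Separation]\label{lem:sep}
Let $P$ be a projection of rank $k\ge1$ with $\nu(P)\le\rho$. Except with probability $k/(8n)$, the run either aborts or has a set $\mathcal I$ of blocks with
\[
\norm{\Pi_{\mathcal I}-TPT}\le\tfrac14,\qquad k-\rank N\le\rank\Pi_{\mathcal I}\le k .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: rounding $P$.} We have $TPT-(TPT)^2=(NPT)^T(NPT)$. By Lemma \ref{lem:T}(3), every eigenvalue of $TPT$ is therefore within $2\kappa^2$ of $0$ or $1$. Let $P'$ be the spectral projection for the eigenvalues near $1$, and let $P''=T-P'$. Neither depends on $H$, and
\begin{equation}\label{eq:round}
\norm{P'-TPT}\le2\kappa^2,\qquad\norm{P'-PT}=\norm{P''-(I-P)T}\le2\kappa .
\end{equation}
The number $\tr(TPT)=k-\tr(NPN)$ lies in $[k-\rank N,k]$. It differs from the integer $\rank P'$ by at most $2n\kappa^2<1$. Hence $\rank P'$ lies in the same interval.

\emph{Step 2: a random shift.} The matrix $H$ is a standard Gaussian vector for the inner product defined by $\hat\En$. So $H=H_0+\xi P$, where $H_0$ is orthogonal to $P$ in this inner product, and $\xi$ is a centered Gaussian of variance $1/\hat\En(P)$ that is independent of $H_0$. By \eqref{eq:good}, $\frac12\le\hat\En(P)\le4k$. Thus the density of $\xi$ is at most $\sqrt k$, and $|\xi|\le4n$ unless the run aborts. Define, on the range of $T$,
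\[
H^*=P'H_0P'+P''H_0P''+\xi P' .
\]
Its eigenvalues are $a_i+\xi$ on the range of $P'$ and $b_j$ on the range of $P''$, where the $a_i$ and $b_j$ depend only on $H_0$. There are at most $kn$ pairs $(i,j)$. So, except with probability $kn\cdot4\tau\sqrt k\le k/(8n)$,
\begin{equation}\label{eq:apart}
|a_i+\xi-b_j|\ge2\tau\qquad\text{for all }i,j .
\end{equation}
From now on, assume that \eqref{eq:apart} holds and that the run does not abort.

\emph{Step 3: $THT$ is close to $H^*$.} By Lemma \ref{lem:commute} and \eqref{eq:H}, the matrix $Y=[H,P]$ has $\tr(YGY^T)^{1/2}\le16n\rho$. Since $G\succeq\theta^2T^\circ$, we get $\norm{YT^\circ}\le16n\beta$. Therefore $\norm{YT}\le16n\beta+8n\kappa$. Now $TPH(I-P)T=-TPYT$, so \eqref{eq:round} gives
\[
\norm{P'HP''}\le\norm{YT}+4\kappa\norm H\le16n\beta+24n\kappa .
\]
Because $P'$ is a spectral projection of $TPT$, we have $P'PP'+P''PP''=TPT$. Hence
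\[
THT-H^*=(P'HP''+P''HP')+\xi\,(TPT-P').
\]
The first bracket has norm $\norm{P'HP''}$. It follows that
\[
e:=\norm{THT-H^*}\le16n\beta+24n\kappa+8n\kappa^2\le5000n^2\beta\le\frac{\tau}{8\sqrt n}.
\]

\emph{Step 4: no block is mixed.} Match the sorted eigenvalues of $THT$ and $H^*$ on the range of $T$. By Weyl's inequality, matched eigenvalues differ by at most $e$. Color an eigenvalue of $THT$ red if it is matched to some $a_i+\xi$, and blue otherwise. By \eqref{eq:apart}, eigenvalues of different colors are at least $2\tau-2e\ge\tau$ apart, so each block has a single color. Let $\mathcal I$ be the set of red blocks. Then $\rank\Pi_{\mathcal I}=\rank P'$, which proves the rank bounds.

Let $u$ be a unit eigenvector with a red eigenvalue $\lambda$. Then $\norm{(H^*-\lambda)u}\le e$, and $\lambda$ is at distance at least $\tau$ from every $b_j$. So $\norm{P''u}\le e/\tau$. Summing over an eigenbasis,
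\[
\norm{\Pi_{\mathcal I}-P'}=\norm{P''\Pi_{\mathcal I}}\le\sqrt n\,e/\tau\le\tfrac18 .
\]
Together with \eqref{eq:round}, this completes the proof.
\end{proof}

\section{Arbitrary noise model}

We now obtain the estimates \eqref{eq:good} from samples and prove the main theorems.

\subsection{Estimating the quadratic forms}\label{sec:est}

We start from a formula of Good \cite{Good}. Let $x^1,\dots,x^p$ be independent copies of a random vector, where $p\ge2$. Let $\omega=e^{2\pi i/p}$ and $Z=\sum_j\omega^jx^j$. Then
\begin{equation}\label{eq:Good}
\E\,Z^{\otimes p}=p\,K^p .
\end{equation}
Indeed, the order-$r$ cumulant of $Z$ is $(\sum_j\omega^{jr})K^r$, which vanishes for $1\le r<p$. So only the one-block partition contributes to the moment--cumulant formula.

Our estimator pairs two independent sample averages. This removes the diagonal terms, as does the U-statistic that \cite{DLB} use for Gaussian inputs.

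\begin{lemma}[Relative estimation]\label{lem:est}
Let $q(X)$ be one of the quadratic forms $\nu(X)^2$, $X^TGX$ or $X^T\Gamma X$. Here $X$ is a symmetric matrix in the first case and a vector in the others, and $|X|$ is its Euclidean norm. Let $0<\lambda$ and $0<\beta\le\frac12$, with $\beta\lambda\le1$. From
\[
(m\sigma)^{O(m)}\,n^{m/2+4}\,(\beta\lambda)^{-2}\log(1/\delta)
\]
samples we can compute a quadratic form that, with probability at least $1-\delta$, is within a factor $1\pm\beta$ of $|X|^2+q(X)/\lambda^2$ for all $X$. The time is at most $\mathrm{poly}(n,m)$ times the square of the number of samples.
\end{lemma}
\begin{proof}
Let $\mathcal K$ be $K$ in the first two cases and $(J^1,\dots,J^m)$ in the third. In each case $q(X)=\norm{D_X\mathcal K}_F^2$, where $D_X$ is either $X_{(1)}-X_{(2)}$ or contraction of the first index with $X$. The map $D_X$ is linear in $X$ and has operator norm at most $2|X|$. The variable $X$ ranges over a space of dimension $d\le n^2$.

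\emph{An unbiased tensor.} We define a random $\Xi$ with mean $\mathcal K$. For $K^r$, take $\Xi^r=\mathrm{Re}(Z^{\otimes r})/r$ with $p=r$. For $J^r$, apply \eqref{eq:Good} to the vector $(y,x)$ with $p=r+1$. This gives $\Xi^r=\mathrm{Re}(\zeta Z^{\otimes r})/(r+1)$, where $\zeta=\sum_j\omega^jy^j$ has modulus at most $r+1$. If primes denote independent copies, then in both cases
\[
|\ip{\Xi^r}{\Xi'^r}|\le\tfrac12\big(|Z^TZ'|^r+|Z^T\overline{Z'}|^r\big).
\]
By Minkowski's inequality, the $L^{2r}$ norm of $z^TZ'$ is at most $\sqrt2\,p\sigma\norm z$ for fixed $z\in\mathbb C^n$. Likewise, the $L^{2r}$ norm of $\norm Z$ is at most $p\sigma\sqrt n$. Summing over $r$ gives
\[
\big(\E\ip\Xi{\Xi'}^2\big)^{1/2}\le\Lambda:=(m\sigma)^{O(m)}n^{m/2}.
\]
The left side is the Frobenius norm of the second moment operator of $\Xi$. So the covariance operator $\mathcal C$ of $\Xi$ satisfies $\norm{\mathcal C}\le\norm{\mathcal C}_F\le\Lambda$. Also, $\norm{\mathcal K}_F^2=\E\ip\Xi{\Xi'}\le\Lambda$.

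\emph{One estimate.} Let $h=\beta\lambda/20$ and $t=\lceil160d^2\Lambda/h^2\rceil$. Let $\mathcal K+E$ and $\mathcal K+E'$ be independent averages of $t$ copies of $\Xi$, and put $\hat q(X)=\ip{D_X(\mathcal K+E)}{D_X(\mathcal K+E')}$. Then
\[
\hat q(X)-q(X)=\ip{D_X\mathcal K}{D_X(E+E')}+\ip{D_XE}{D_XE'} .
\]
Let $D_1,\dots,D_d$ be the maps $D_X$ for an orthonormal basis of $X$'s. Let $\{f_b\}$ be an orthonormal basis of the space $\{D_X\mathcal K\}$, whose dimension is at most $d$. By Cauchy--Schwarz, for all $X$,
\[
|\hat q(X)-q(X)|\le\sqrt{q(X)}\,|X|\sqrt{s_1}+|X|^2\sqrt{s_2},
\]
where $s_1=\sum_{a,b}\ip{f_b}{D_a(E+E')}^2$ and $s_2=\sum_{a,b}\ip{D_aE}{D_bE'}^2$.

Each term of $s_1$ has mean at most $8\norm{\mathcal C}/t$. With $B=D_a^TD_b$, a term of $s_2$ has mean $\tr(B^T\mathcal CB\mathcal C)/t^2\le16\norm{\mathcal C}_F^2/t^2$. By Markov's inequality, $s_1\le h^2$ and $s_2\le h^4$ with probability at least $0.9$. In that case
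\[
|\hat q(X)-q(X)|\le\frac h\lambda\Big(\frac12+\frac h\lambda\Big)\big(q(X)+\lambda^2|X|^2\big).
\]
So $|X|^2+\hat q(X)/\lambda^2$ has relative error at most $\beta/20$.

\emph{Amplification.} We use the usual majority rule. Compute $O(\log(1/\delta))$ independent estimates. Select a positive definite one that is within a factor $(1+\beta/20)/(1-\beta/20)$ of more than half of them; each comparison is an eigenvalue computation. With probability at least $1-\delta$, more than half of the estimates are accurate. Then a valid choice exists, and any valid choice is within that factor of an accurate estimate. It therefore has relative error at most $\beta$.

\emph{Time.} The form $\hat q$ is an average over $t^2$ pairs. The bilinear pairing of $D_XZ^{\otimes r}$ with $D_XZ'^{\otimes r}$ equals
\[
(Z^TZ')^{r-2}\tr\big([X,ZZ^T]^T[X,Z'Z'^T]\big)\qquad\text{or}\qquad(Z^TZ')^{r-1}(X^TZ)(X^TZ').
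\]
So each pair takes $\mathrm{poly}(n,m)$ time, and no tensor is ever stored.
\end{proof}

\paragraph{Isotropic position.} Suppose the data is an unknown invertible affine image of $F$. Translations do not affect $Z$. After whitening with an empirical covariance, the centered samples have the form $Bx$, where $x$ follows a rotated copy of $F$ and $\norm{B-I}\le b$. By Chebyshev's inequality and the same majority rule, this takes $O(\sigma^4n^2b^{-2}\log(1/\delta))$ samples. For $b\le1/m$, the tensors move by $O(mb)\norm{\mathcal K}_F=O(mb\sqrt\Lambda)$. Taking $b$ to be a small constant times $\beta\lambda/(m\sqrt\Lambda)$ preserves Lemma \ref{lem:est} for the rotated copy of $F$, within the same sample bound.

\subsection{Algorithms for factoring}

\begin{algorithm}[ht]
\caption{Factor}
\begin{algorithmic}[1]
\REQUIRE Dimension $k$, resolution $\rho$, samples from $F$.
\STATE Compute $\hat\En$ and $\hat\GG$ using Lemma \ref{lem:est}.
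\FOR{$O(\log(1/\delta))$ rounds}
\STATE Run \textbf{FindBlocks}. If it aborts, go to the next round.
\STATE By dynamic programming, look for a set $\mathcal I$ of blocks with $k-\rank N\le\rank\Pi_{\mathcal I}\le k$.
\IF{there is one}
\RETURN the range of $\Pi_{\mathcal I}+N'$, for any projection $N'\preceq N$ of rank $k-\rank\Pi_{\mathcal I}$.
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Apply Lemma \ref{lem:est} to $\nu^2$ with $\lambda=\rho$ and accuracy $\frac12$. Apply it to $G$ with $\lambda=\theta$ and accuracy $\beta$. Since $\beta\theta=\rho$, this gives \eqref{eq:good} with probability at least $1-\delta/2$, from $(m\sigma)^{O(m)}n^{m/2+4}\rho^{-2}\log(1/\delta)$ samples.

If $\nu(V)\le\rho$, then by Lemma \ref{lem:sep} each round returns a subspace with probability at least $3/4$. So some round does, with probability at least $1-\delta/2$. The output has dimension $k$, and $\nu(U)=O(n^9\rho)$ by Lemma \ref{lem:sound}. This proves the general statement.

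An exact factor has $\nu(V)=0$. We may then take $\rho=\eps/((m\sigma)^{O(m)}n^9)$ and apply Lemma \ref{lem:moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recover}]
Choose $\rho$ so that $\eps_0=\eps\eta/(10\sqrt n)$ in Lemma \ref{lem:sound}. Then $\theta\le\eps\eta/14000$. Obtain \eqref{eq:good} as above, and run \textbf{FindBlocks} $O(\log(1/\delta))$ times.

Let $P$ project onto an $\eta$-non-Gaussian factor $V$, so that $G\succeq\eta^2P$. By Lemma \ref{lem:T}(1),
\begin{equation}\label{eq:PN}
\norm{PN}\le2\theta/\eta,\qquad\text{and hence}\qquad\norm{TPT-P}\le4\theta/\eta\le\tfrac14 .
\end{equation}

(1) Output the range of $T$. Here $G$ vanishes on $W$ and $\eta^2>3\theta^2$, so $T^\circ=P$. By Lemma \ref{lem:T}(2), $T$ and $P$ have equal rank. Thus $\norm{T-P}=\norm{NP}\le2\theta/\eta\le\eps$.

(2) Output all blocks from all runs. By Lemma \ref{lem:sep} and \eqref{eq:PN}, a run has, with probability at least $3/4$, a set $\mathcal I$ with $\norm{\Pi_{\mathcal I}-P}\le\frac12$. In particular $\rank\Pi_{\mathcal I}=\rank P$.

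Take any $i\in\mathcal I$. A unit vector $u$ in the range of $\Pi_i$ has $u^TPu\ge\frac12$, which excludes the first alternative of Lemma \ref{lem:support}. So $\norm{(I-\Pi_i)P}\le3\eps_0/\eta<1$, and this forces $\rank\Pi_i\ge\rank P$. Hence $\mathcal I=\{i\}$ and $\norm{\Pi_i-P}\le3\eps_0/\eta\le0.3\,\eps$.

(3) Output the blocks of a run that has the largest number of blocks. Let $P_i=\pi_{V_i}$. The failure probabilities in Lemma \ref{lem:sep} for $P_1,\dots,P_s$ sum to at most $1/8$. By the argument for (2), a run then has at least $s$ blocks with probability at least $3/4$. It remains to show that any run with at least $s$ blocks is correct.

Part (1), applied to $V_1\oplus\dots\oplus V_s$, shows that $\rank T=\sum_{i\ge1}\dim V_i$ and $\norm{TP_0}\le2\theta/\eta$. Let $\Pi$ be a block. If $\norm{\Pi P_i}\le3\eps_0/\eta$ for all $i\ge1$, then
\[
1\le\sum_{i\ge0}\norm{\Pi P_i}^2\le\frac{4\theta^2+9s\eps_0^2}{\eta^2}<1,
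\]
which is impossible. So by Lemma \ref{lem:support}, $\norm{(I-\Pi)P_i}\le3\eps_0/\eta\le0.3$ for some $i\ge1$, and then $\rank\Pi\ge\dim V_i$. Two orthogonal blocks cannot satisfy this for the same $i$. The run therefore has exactly $s$ blocks, matched to $V_1,\dots,V_s$. Their ranks sum to $\sum_{i\ge1}\dim V_i$, so every rank inequality is an equality. Each block is thus $\eps$-close to its factor.
\end{proof}

\subsection{The learning algorithm}

With labels, we look for a small approximate factor that accounts for $\Gamma$. We solve a least squares relaxation and round it at a gap in the spectrum, much as local graph partitioning rounds a PageRank vector \cite{ACL}.

\begin{lemma}[Rounding]\label{lem:round}
Let $0<a<1$, and let $X$ be symmetric with at most $k$ eigenvalues greater than $1-a$. Then we can compute a spectral projection $Q$ of $X$, involving only such eigenvalues, with $\psi(Q)\le2(k+1)\psi(X)/a$.
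\end{lemma}
\begin{proof}
The interval $[1-a,1-a/2]$ contains an open interval of length $a/(2k+2)$ that has no eigenvalue in it. Let $Q$ be the spectral projection to the right of this interval. Lemma \ref{lem:basic}(1) gives $\nu(Q)\le2(k+1)\nu(X)/a$. The second term of $\psi$ is controlled by $I-Q\preceq(2/a)^2(I-X)^2$.
\end{proof}

\begin{algorithm}[ht]
\caption{Learn}
\begin{algorithmic}[1]
\REQUIRE Dimension $k$, resolution $\rho$, labeled samples.
\STATE Using Lemma \ref{lem:est}, compute $\hat\En$ and $\hat\Gamma$ within a factor $2$ of $\En$ and $I+\Gamma/\rho^2$.
\STATE $\hat X\leftarrow$ the symmetric minimizer of $\Phi(X)=8n\norm X_F^2+\hat\En(X)+\tr((I-X)\hat\Gamma(I-X))$.
\STATE Round $\hat X$ to $Q$ by Lemma \ref{lem:round} with $a=1/(4k+4)$. Let $U$ be the range of $Q$.
\STATE Project fresh samples to $U$ and learn the labels there.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:learn}]
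Let $P=\pi_V$. Since $(x_V,y)$ is independent of $x_W$, we have $\nu(P)=0$ and $\Gamma=P\Gamma P$. Line 2 amounts to solving a linear system, and
\[
8n\|\hat X\|_F^2+\frac{\psi(\hat X)^2}{2\rho^2}\le\Phi(\hat X)\le\Phi(P)\le8nk+2k+2(n-k).
\]
Thus $\|\hat X\|_F^2\le k+\frac14$ and $\psi(\hat X)\le\rho\sqrt{20nk}$. As $(k+1)(1-a)^2>k+\frac12$, at most $k$ eigenvalues of $\hat X$ exceed $1-a$. So $\rank Q\le k$ and $\psi(Q)\le8(k+1)^2\sqrt{20nk}\,\rho$. Choose $\rho$ to make this last bound equal to $\eta\alpha^3/(16(k+1))$. The cost is $\Cost(\eta\alpha^3)$.

To use identifiability we need a subspace of $V$. We have $\psi(PQP)\le\psi(Q)$, because $[PQP,A]=P[Q,A]P$ and $(I-PQP)\Gamma^{1/2}=P(I-Q)\Gamma^{1/2}$. Apply Lemma \ref{lem:round} to $PQP$ with $a=\alpha^2/4$. This gives a projection $Q'$ with range in $V$ and $\psi(Q')\le\eta\alpha/2$. By identifiability, $\norm{(I-Q')\pi_R}\le\alpha/2$. Unit vectors $u$ in the range of $Q'$ satisfy $u^TQu\ge1-\alpha^2/4$, so $\norm{(I-Q)Q'}\le\alpha/2$. Adding the two bounds gives $\norm{(I-Q)\pi_R}\le\alpha$.

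For Line 4, isotropy gives $\E|\phi(\pi_Rx)-\phi(\pi_Rx_U)|\le L\alpha\sqrt k=\eps/10$. Cover the ball of radius $\sqrt{10k/\eps}$ in $U$ by a grid of cubes of diameter $\eps/(10L)$. The rest of $U$ has probability at most $\eps/10$, and we treat it as one more cell. There are $(2kL/\eps)^{O(k)}$ cells.

Some function that is constant on cells is within $4\eps/10$ of $y$ in $L^1$. Replacing its value on each cell by a median of $y$ makes it Boolean without increasing the error. The majority vote in each cell minimizes the empirical error over this finite class. By Hoeffding's inequality and a union bound, it has error at most $\eps$ with the stated number of samples.
\end{proof}

\section{Moment distance}

\begin{proof}[Proof of Lemma \ref{lem:moments}]
By \eqref{eq:Good} and H\"older's inequality, cumulants of order $r\le m$ are at most $(m\sigma)^r$ in absolute value on unit vectors. A joint moment of order $j\le m$ is a sum, over at most $m^m$ set partitions, of products of cumulants.

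Let $Q=\pi_U$ and work in a basis adapted to $U$. By isotropy, $F$ and $F_UF_{U^\perp}$ have the same cumulants of orders $1$ and $2$. For $r\ge3$, the cumulant of $F_UF_{U^\perp}$ is $K^r$ with its mixed entries deleted, namely those having indices in both $U$ and $U^\perp$. Each mixed entry appears, up to sign, in $Q_{(1)}K^r-Q_{(i)}K^r$ for some $2\le i\le r$. So the deleted part has Frobenius norm at most $\sqrt m\,\nu(U)$.

Along a unit vector, the cumulants of the two distributions thus differ by at most $\sqrt m\,\nu(U)$, and both are bounded by $(m\sigma)^r$. Changing the factors of each product one at a time proves the first claim.

Moment-distinguishability along $u$ means that one of two kinds of differences is at least $\eta$ in absolute value. The first is between $\E(u^Tx)^j$ and the corresponding Gaussian moment, for some $j\le m$. The second is
\[
\E\Big[(u^Tx)^{m-t}\prod_{i=1}^tv_i^Tx\Big]-\E(u^Tx)^{m-t}\;\E\prod_{i=1}^tv_i^Tx,
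\]
for unit vectors $v_i\perp u$. Expand in cumulants and use isotropy. In both cases, every surviving product contains a cumulant of order at least $3$ with $u$ as an argument. Such a cumulant is at most $g(u)$ in absolute value. Hence $\eta\le m^m(m\sigma)^mg(u)$.
\end{proof}

\section{Applications}\label{sec:apps}

We give two applications to Problem \ref{prob:learn}. In both, $F_W$ is an unknown isotropic distribution that is restricted only by the moment bound $\sigma$.

\begin{example}[A fixed junta in high dimension]\label{ex:fixed}
Fix an isotropic distribution $F_V$ on $\R^k$ with $\E e^{c\norm x}<\infty$ for some $c>0$, and a measurable $\ell:\R^k\to\{0,1\}$. Embed $\R^k$ as an unknown factor $V$ of $\R^n$.
\end{example}

\begin{proposition}
In Application \ref{ex:fixed}, the pair $(F_V,\ell)$ is $(m,\eta)$-identifiable for some $R$, $m$ and $\eta>0$ that depend only on the pair. Consequently, for fixed $\eps,\delta,\sigma$, the labels can be learned to error $\eps$ from $n^{m/2+O(1)}$ samples in time $n^{m+O(1)}$.
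\end{proposition}
\begin{proof}
For $j\ge3$, define the slices and $\Gamma$ for $(F_V,\ell)$ using orders up to $j$. Let $R_j$ be the smallest subspace of $V$ that contains the range of $\Gamma$ and is invariant under the slices. These subspaces increase with $j$, so they equal a fixed $R$ from some $j=m$ on. Let $R'$ be the orthogonal complement of $R$ in $V$.

Every joint cumulant that mixes $(x_R,y)$ with $x_{R'}$ and involves $y$ at most once is zero. Therefore $\E[y^a\,p(x_R)\,q(x_{R'})]=\E[y^ap(x_R)]\,\E[q(x_{R'})]$ for $a\in\{0,1\}$ and all polynomials $p,q$. Finite measures with an exponential moment are determined by their moments, so $(x_R,y)$ is independent of $x_{R'}$. It follows that $y=\E[y\mid x_V]=\E[y\mid x_R]$ almost surely.

Now consider the quadratic form $\nu(Y)^2+\tr(Y\Gamma Y)$ on symmetric matrices $Y$ acting on $V$, with orders up to $m$. If it vanishes at $Y$, then $\ker Y$ contains the range of $\Gamma$ and is invariant under the slices. Hence $Y\pi_R=0$. Since the space of such matrices is finite-dimensional, the form is at least $\eta^2\norm{Y\pi_R}^2$ for some $\eta>0$. Taking $Y=\pi_V-\pi_U$ proves identifiability.

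Lipschitz functions are dense in $L^1(F_R)$, so Theorem \ref{thm:learn} applies.
\end{proof}

In the second application the exponent does not depend on the concept. Vempala and Xiao treated this example with Gaussian noise.

\begin{example}[Uniform distribution over a ball]\label{ex:ball}
Let $F_V$ be uniform over the ball of radius $\sqrt{k+2}$ in $V$. Let $\ell$ be within $\eps/20$, in $L^1(F_V)$, of an $L$-Lipschitz function with values in $[0,1]$, where $L\ge1$.
\end{example}

\begin{proposition}
In Application \ref{ex:ball}, the labels can be learned to error $\eps$, with probability at least $1-\delta$, in time $(2kL/\eps)^{O(k)}\,\mathrm{poly}(n,\sigma,\log(1/\delta))$.
\end{proposition}
\begin{proof}
Take $m=4$. A unit vector $u\in V$ has $\E(u^Tx)^4=3(k+2)/(k+4)$, so $K^4(u,u,u,u)=-6/(k+4)$. By rotational invariance, $K^4(u,v,u,v)=-2/(k+4)$ for orthonormal $u,v\in V$. If $0\ne U\subsetneq V$, we may choose $u\in U$ and $v\perp U$, which shows that $\nu(U)\ge2/(k+4)$. So $V$ is $\frac2{k+4}$-irreducible.

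Theorem \ref{thm:recover}(2) gives a list containing a subspace that is $\eps/(20L\sqrt k)$-close to $V$. Run Line 4 of \textbf{Learn}, with accuracy $\eps/2$ and $R=V$, on each $k$-dimensional member of the list. One of the resulting hypotheses has error at most $\eps/2$. Return the one that does best on a fresh sample.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACL} R. Andersen, F. Chung and K. Lang. Local graph partitioning using PageRank vectors. FOCS, 2006.
\bibitem{CL} Y. Cai and P. Li. Identification of matrix joint block diagonalization. arXiv:2011.01111.
\bibitem{Cardoso} J.-F. Cardoso. Multidimensional independent component analysis. ICASSP, 1998.
\bibitem{CGKMS} P. Chandra, A. Garg, N. Kayal, K. Mittal and T. Sinha. Learning arithmetic formulas in the presence of noise: a general framework and applications to unsupervised learning. arXiv:2311.07284.
\bibitem{DLB} A. Damian, J. D. Lee and J. Bruna. The generative leap: sharp sample complexity for efficiently learning Gaussian multi-index models. arXiv:2506.05500.
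\bibitem{DK} C. Davis and W. M. Kahan. The rotation of eigenvectors by a perturbation III. \emph{SIAM J. Numer. Anal.} 7, 1970.
\bibitem{DIKZ} I. Diakonikolas, G. Iakovidis, D. M. Kane and N. Zarifis. Robust learning of multi-index models via iterative subspace approximation. 2025.
\bibitem{DKM} I. Diakonikolas, D. M. Kane and M. Ma. Robust learning of multi-index models under logconcave distributions via weak partial learners. arXiv:2610.41961.
\bibitem{DKRS} I. Diakonikolas, D. M. Kane, L. Ren and Y. Sun. SQ lower bounds for non-Gaussian component analysis with weaker assumptions. arXiv:2403.04744.
\bibitem{DKS} I. Diakonikolas, D. M. Kane and A. Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. FOCS, 2017.
\bibitem{DKPP} I. Diakonikolas, S. Karmalkar, S. Pang and A. Potechin. Sum-of-squares lower bounds for non-Gaussian component analysis. arXiv:2410.21426.
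\bibitem{DH} R. Dudeja and D. Hsu. Statistical-computational trade-offs in tensor PCA and related problems via communication complexity. arXiv:2204.07526.
\bibitem{FJK} A. Frieze, M. Jerrum and R. Kannan. Learning linear transformations. FOCS, 1996.
\bibitem{Good} I. J. Good. A new formula for cumulants. \emph{Math. Proc. Cambridge Philos. Soc.} 78, 1975.
\bibitem{GS} N. Goyal and A. Shetty. Non-Gaussian component analysis using entropy methods. STOC, 2019. arXiv:1807.04936.
\bibitem{GT} H. W. Gutch and F. J. Theis. Uniqueness of linear factorizations into independent subspaces. \emph{J. Multivariate Anal.} 112, 2012.
\bibitem{Harrison} D. K. Harrison. A Grothendieck ring of higher degree forms. \emph{J. Algebra} 35, 1975.
\bibitem{HK} H. He and D. Kressner. Randomized joint diagonalization of symmetric matrices. arXiv:2212.07248.
\bibitem{HLYZ} H.-L. Huang, H. Lu, Y. Ye and C. Zhang. On centers and direct sum decompositions of higher degree forms. arXiv:2009.12014.
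\bibitem{LM} H. Latourelle-Vigeant and T. Misiakiewicz. Statistical-computational trade-offs in learning multi-index models via harmonic analysis. arXiv:2602.09959.
\bibitem{MM} T. Maehara and K. Murota. Algorithm for error-controlled simultaneous block-diagonalization of matrices. \emph{SIAM J. Matrix Anal. Appl.} 32, 2011.
\bibitem{TV} Y. S. Tan and R. Vershynin. Polynomial time and sample complexity for non-Gaussian component analysis: spectral methods. arXiv:1704.01041.
\bibitem{Theis} F. J. Theis. Towards a general independent subspace analysis. NIPS, 2006.
\bibitem{VX} S. Vempala and Y. Xiao. Structure from local optima: factoring distributions and learning subspace juntas. arXiv:1108.3329.
\end{thebibliography}

\end{document}
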